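# The regularization ambiguity of loop quantum gravity survives the constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian constraint of loop quantum gravity can be regularized with holonomies of any spin $m$, or with any combination $\sum_m a_m\hat H_m$ of the resulting operators. Perez argued that this freedom disappears in 2+1 dimensions. He gave evidence that it also disappears in 3+1 dimensions, where he expected certain spurious solutions to have zero physical norm. We prove that for Thiemann's constraint it does not disappear. The physical states determine all the moduli $|a_m|$ up to a common factor, in either signature and for any cosmological constant. Distinct convex combinations therefore give inequivalent theories. For the Riemannian constraint without cosmological or edge-erasing terms we also prove the converse, which classifies the theories completely. The dependence on $a_m$ does not fade at large volume, and we compute its limit. Finally, the reality conditions allow the spurious solutions in the sectors we study to be null only if the vacuum is null.

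## I. Introduction

Loop quantum gravity represents spatial geometry by spin networks, on which area and volume act as well defined operators. Thiemann showed that the Hamiltonian constraint can be defined on the same states without divergences [1]. His construction replaces the curvature by the holonomy around a small loop, and diffeomorphism invariance makes the size of the loop irrelevant.

The representation of the holonomy does not drop out. Gaul and Rovelli obtained an operator $\hat H_m$ for each spin $m=\frac12,1,\dots$ [2]. Every finite combination

$$\hat H_a=\sum_m a_m\hat H_m,\qquad \sum_m a_m=1, \tag{1}$$

has the same naive continuum limit and is consistent in Thiemann's sense. This freedom is called the $m$-ambiguity.

Perez compared the $a_m$ with the couplings of a non-renormalizable theory and posed a dichotomy [3]. Either the family (1) reduces to a finite dimensional set of physically different theories, or infinitely many parameters remain. In 2+1 gravity he found that every acceptable regularization reproduces the theory with $m=\frac12$. In 3+1 gravity he constructed additional solutions for higher $m$, interpreted them as spurious, and expected them to have zero physical norm. Lacking a physical inner product, he left this case open.

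That evidence has since been cited in favour of the fundamental representation [4]. In cosmological models the regularization is known to affect the dynamics [5,6]. Amadei, Perez and Ribisi showed that it does so through infinitely many parameters, while describing the question in the full theory as open [7]. Varadarajan avoids the choice of $m$ by constructing a different constraint [8]. For the operators (1) the ambiguity is still listed among the difficulties of the theory [9]. We know of no proof that it persists, or disappears, once the constraints are solved.

Different constraint operators need not give different theories, as the 2+1 case shows. The comparison has to be made on physical states. We find that it is governed by the probability distribution

$$\pi_m(a)=\frac1Z\,\frac{|a_m|^2}{m(m+1)(2m+1)^2},\qquad \sum_m\pi_m(a)=1. \tag{2}$$

Our results are the following.

**i)** Equivalent regularizations have the same $\pi$. This holds in both signatures and for any cosmological constant, and it decides the dichotomy in favour of infinitely many parameters.

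**ii)** For the Riemannian constraint without cosmological or edge-erasing terms, $\pi$ is a complete invariant.

**iii)** At a vertex of large volume, $\pi_m$ is the limiting fraction of the conditions imposed by the constraint that falls on loops of spin $m$. The areas of the faces at the vertex already suffice to recover it.

**iv)** In the sectors we study, the solutions of [3] solve every constraint (1). They have positive norm in every inner product that obeys the reality conditions and gives the vacuum a positive norm.

The closest earlier work is Thiemann's analysis of the kernel for $m=\frac12$ [10,11]. It organizes solutions by the number of added edges and shows that many are normalizable. For the inner products proposed there, positivity of the norm in iv) is immediate. Thiemann and Varadarajan stressed that a spin network can descend from several others, and that the constraint can erase edges [12]. We choose our graphs to control both effects. Fixing an inner product by reality conditions is an idea from algebraic quantization [13,14]. The main new step is to control $\hat H_m$ for every $m$ without diagonalizing the volume operator, which was the obstacle met in [2].

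## II. Constraints and physical states

### A. Quantization of the Hamiltonian constraint

Let $e_1,\dots,e_n$ be the edges leaving a vertex $v$, and let $J_i$ be their angular momentum operators. Let $\epsilon_{ijk}$ be the sign of the determinant of three tangents. The volume of the vertex [15] is proportional to $|Q|^{1/2}$, where

$$Q=\sum_{i<j<k}\epsilon_{ijk}\,(J_i\times J_j)\cdot J_k=\frac13\sum_k N_k\cdot J_k,\qquad N_k=\sum_{i<j}\epsilon_{ijk}\,J_i\times J_j . \tag{3}$$

Put $f(t)=|t|^\sigma$ with $0<\sigma<1$. The Hamiltonian constraint has $\sigma=\frac12$. The operator that enters the master constraint [11] has $\sigma=\frac14$.

Write $S$ for the Hermitian generators on the spin $m$ space $V_m$, and set $C_m=\mathrm{Tr}\,S_3^2=m(m+1)(2m+1)/3$. Up to a nonzero factor independent of $m$, the operator of [2,3] is

$$\hat H_{m,v}=\frac1{C_m}\sum_{i<j}\sum_k\epsilon_{ijk}\,\mathrm{Tr}_m\!\left[(U_{ij}-U_{ij}^{-1})\,h_k^{-1}f(Q)\,h_k\right]. \tag{4}$$

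Here $h_k$ transports from $v$ along an initial segment of $e_k$. The holonomy $U_{ij}$ runs out along $e_i$, across a new *exceptional edge*, and back along $e_j$. All holonomies are taken in the representation $m$. The operator vanishes at planar vertices and is covariant up to diffeomorphisms.

The exceptional edge meets $e_i$ and $e_j$ transversally. Each of its endpoints is normally a *T-vertex*, that is, a trivalent vertex with two opposite tangents and a third independent one. If the inner segment between the endpoint and $v$ receives spin zero, the segment is *erased*. The endpoint is then a bivalent *kink*. Deleting all such terms from (4) defines the *non-erasing* constraint. Unless stated otherwise, our results hold for both versions.

The full constraint at $v$ is

$$\hat C_{a,v}=\sum_m a_m\hat H_{m,v}+\hat L_v+\Lambda f(Q), \tag{5}$$

where $\Lambda$ is proportional to the cosmological constant. The term $\hat L_v$ is absent in the Riemannian theory. In the Lorentzian theory we use only one property of it: each of its terms adds two disjoint exceptional edges [10, Sec. 1].

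### B. The physical inner product

Let $\mathcal D$ be the span of the diffeomorphism averages $[s]$ of spin networks, and let $\mathcal H_{\rm diff}$ be its completion [14]. Different classes of spin-labelled graphs are orthogonal. On a graph without symmetries the inner product is the kinematical one, times a positive constant depending on the class of the graph. We leave these constants arbitrary.

We call the vectors $[\hat C_{a,v}s]$ *constraint vectors*. A state in $\mathcal H_{\rm diff}$ solves the constraints for all lapse functions exactly when it is orthogonal to all of them. These solutions form a Hilbert space $\mathcal H_{\rm phys}(a)$, with orthogonal projector $P_a$. A solution is *finite* if it lies in $\mathcal D$. The normalized empty spin network $\Omega$, the vacuum, is a finite solution.

The form $\langle\,\cdot\,,P_a\,\cdot\,\rangle$ is one physical inner product. We also allow others, which may involve non-normalizable solutions. Call a positive semidefinite Hermitian form $(\cdot,\cdot)_a$ on $\mathcal D$ *admissible* if:

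- every constraint vector is null;
- $(g,Og')_a=(O^\dagger g,g')_a$ whenever $O=|\Psi'\rangle\langle\Psi|$ with $\Psi,\Psi'$ finite solutions.

The second requirement is part of the usual reality conditions. The master constraint is a weighted sum of projectors onto constraint vectors, so both $O$ and $O^\dagger$ commute with it. The form $\langle\,\cdot\,,P_a\,\cdot\,\rangle$ is admissible.

Taking $O=|\Omega\rangle\langle\Psi|$ and $g=\Omega$ gives

$$(\Psi,g')_a=(\Omega,\Omega)_a\,\langle\Psi,g'\rangle \tag{6}$$

for every finite solution $\Psi$ and every $g'\in\mathcal D$. Thus the vacuum-to-vacuum amplitude fixes the inner product of all finite solutions.

Theories must be compared through observables. An *area projector* $\chi$ is the orthogonal projector onto finitely many classes of spin-labelled graphs, with arbitrary intertwiners. We call $a$ and $b$ *equivalent* if at least one of the following holds.

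**(E1)** Some unitary map $\mathcal H_{\rm phys}(a)\to\mathcal H_{\rm phys}(b)$ carries $P_a\chi P_a$ to $P_b\chi P_b$ for every area projector $\chi$.

**(E2)** There are admissible forms for $a$ and $b$ in which the vacuum is not null, and a unitary $D$ on $\mathcal H_{\rm diff}$ commuting with all area projectors, such that $(Dg,Dg')_b=(g,g')_a$ on $\mathcal D$.

Condition (E2) says that the transition amplitudes agree after a change of phases and of intertwiner bases.

## III. The $m$-ambiguity in 3+1 gravity

### A. Constructing solutions

Fix $m_*$ such that the regularizations being compared involve only spins $m\le m_*$. Choose a graph $\gamma$ with no loops, no multiple edges and no nontrivial automorphism. Require every valence to be at least three, and any three tangents at a vertex to be independent. If $\Lambda\ne0$, take $\gamma$ trivalent. Label the edges so that every vertex admits an intertwiner, and so that the spins $p_1,\dots,p_n$ at a chosen vertex $v$ exceed $m_*$.

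Such data exist, because almost all large $n$-regular graphs are asymmetric when $n\ge3$ [16]. For a large integer $\lambda$, one may put spin $3\lambda$ on one edge at $v$ and spin $2\lambda$ on all other edges.

Let $\gamma_{ij}$ be $\gamma$ with an exceptional edge added between $e_i$ and $e_j$. A diffeomorphism between two of these graphs preserves their T-vertices, so it induces an automorphism of $\gamma$. Hence the $\gamma_{ij}$ are pairwise non-diffeomorphic and have no symmetries.

Let $E_m\subset\mathcal D$ be spanned by the spin networks on the $\gamma_{ij}$ that have spin $m$ on the exceptional edge, arbitrary spins on the two inner segments, and the given spins elsewhere. Set $E=\bigoplus_{m\le m_*}E_m$, and let $\Pi_m$ be the area projector onto $E_m$. The intertwiners at the other vertices of $\gamma$ are spectators. They multiply all traces below by one common factor, which we suppress.

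Write $V=\bigotimes_iV_{p_i}$, $I=\mathrm{Inv}\,V$ and $d=\dim I$. A state of $E_m$ on $\gamma_{ij}$ is obtained by inserting at $v$ the tensor

$$\mathrm{Tr}_m[U_{ij}z],\qquad z\in\mathrm{Inv}(V\otimes\mathrm{End}\,V_m). \tag{7}$$

The holonomy $U_{ij}$ is Haar distributed and independent of the holonomies along $\gamma$. By Schur orthogonality the squared norm of (7) is $\|z\|^2/(2m+1)$, times a positive weight depending only on the pair $ij$.

Multiplication by $h_k$ replaces $J_k$ by $J_k+S$, and hence $Q$ by $Q+N_k\cdot S$. So (4) defines a map $H_m:I\to E_m$ with components

$$(H_m\iota)_{ij}=\frac1{C_m}\sum_k\epsilon_{ijk}\,\mathrm{Tr}_m\!\left[(U_{ij}-U_{ij}^{-1})\,f(Q+N_k\cdot S)\right]\iota . \tag{8}$$

No segment is erased, since $p_i>m$. Put $H_a=\sum_ma_mH_m$.

**Lemma 1.** *A state in $E$ solves all the constraints (5) if and only if it is orthogonal to $H_aI$.*

*Proof.* Suppose that a term of $[\hat C_{a,u}s]$ overlaps $E$. Each $\gamma_{ij}$ has exactly two T-vertices and no kink. This excludes the Lorentzian term, which produces four vertices of these two kinds. It also excludes erasure. The cosmological term preserves graphs and vanishes on gauge invariant trivalent ones, so it is excluded too.

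The term therefore comes from some $\hat H_{m,u}$, and its new edge is the unique edge joining the two T-vertices. Removing that edge shows that $s$ is diffeomorphic to a state on $\gamma$ with the given spins. The vertex $u$ corresponds to a common endpoint of $e_i$ and $e_j$. As $\gamma$ has no multiple edges, this is $v$. The components in $E$ of the constraint vectors thus span $H_aI$. ∎

The solutions of [3] are, in this sector, the states (7) that are even under $U_{ij}\to U_{ij}^{-1}$. Expression (8) is odd for every $m$, so they solve the constraints for every $a$. By (6), their physical norm vanishes only if that of the vacuum does. This proves iv).

The regularization is visible in the odd states. Let $B_a$ be the orthogonal projector onto $H_aI$. For an area projector $\chi$ with range in $E$, define

$$\delta_a(\chi)=\mathrm{Tr}(\chi B_a). \tag{9}$$

By Lemma 1, the expectation values of $\chi$ in an orthonormal basis of solutions in $E$ add up to $\mathrm{Tr}\,\chi-\delta_a(\chi)$.

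**Lemma 2.** *If $a$ and $b$ are equivalent, then $\delta_a=\delta_b$.*

*Proof.* Assume (E1), and let $\chi_E$ project onto $E$. The solutions in $E$ form the eigenspace of $P_a\chi_EP_a$ with eigenvalue one. The unitary therefore maps them onto the solutions in $E$ for $b$, and it preserves expectation values of $\chi$.

Assume (E2). Let $\Psi$ be a finite solution for $a$, and let $g$ be a constraint vector for $b$. By (6),

$$(\Omega,\Omega)_a\langle D\Psi,g\rangle=(\Psi,D^{-1}g)_a=(D\Psi,g)_b=0 .$$

So $D\Psi$ is a solution for $b$. The same argument applies to $D^{-1}$. Since $D$ preserves $E$ and commutes with $\chi$, the two sums of expectation values agree. ∎

### B. Trivalent vertices

We begin with $n=3$. Then $I$ is spanned by one unit vector $\iota$, and

$$\delta_a(\Pi_m)=\frac{|a_m|^2\,\|H_m\iota\|^2}{\sum_{m'}|a_{m'}|^2\,\|H_{m'}\iota\|^2}. \tag{10}$$

This determines the $|a_m|$ up to a common factor, provided that no $H_m\iota$ vanishes. That is not obvious, because the leading large spin contribution to (8) cancels. We compute the next one.

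Take spins $(p,q,r)=\lambda(\ell_1,\ell_2,\ell_3)$, where the $\ell_i$ are integers obeying the strict triangle inequalities and $\ell_3$ is the smallest. The identity

$$\mathrm{Tr}_m[U^{-1}S]=-\mathrm{Tr}_m[US] \tag{11}$$

shows that the state $\mathrm{Tr}_m[U_{12}\,S\cdot J_3]\iota$ is odd. Its overlap with $H_m\iota$ is therefore a nonzero multiple of

$$X_m=\mathrm{Tr}_m\big\langle\iota\big|\,(S\cdot J_3)\,f\big((J_1\times J_2)\cdot(J_3+S)\big)\big|\iota\big\rangle .$$

Couple $J_3+S$ to spin $c=r+\mu$, with $\mu=-m,\dots,m$. The reduced state of $\iota$ on $V_r$ is maximally mixed, so $c$ occurs in the trace with weight $(2c+1)/(2r+1)$. Hence

$$X_m=\sum_c\frac{2c+1}{2r+1}\;\frac{c(c+1)-r(r+1)-m(m+1)}2\;f(W^c)_{rr}. \tag{12}$$

Here $W^c$ is the triple product on $\mathrm{Inv}(V_p\otimes V_q\otimes V_c\otimes V_m)$, in the basis labelled by the spin $x$ of $J_1+J_2$. This matrix is known to be tridiagonal with zero diagonal [17]. With a suitable choice of phases,

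$$W^c_{x,x-1}=\frac14\sqrt{\frac{\Delta(x)\,[(c+m+1)^2-x^2]\,[x^2-(c-m)^2]}{4x^2-1}}, \tag{13}$$

where $\Delta(x)=[(p+q+1)^2-x^2][x^2-(p-q)^2]$.

Set $\rho=r+\frac12$ and $\kappa=\rho\Delta'(\rho)/(2\Delta(\rho))$. As $\lambda\to\infty$, $\kappa$ tends to a positive multiple of $\ell_1^2+\ell_2^2-\ell_3^2>0$. For large $\lambda$ the allowed values are $x=c+\nu$ with $\nu=-m,\dots,m$. We have $(S_1)_{\nu,\nu-1}=\frac12\sqrt{(m+\nu)(m+1-\nu)}$, and expanding (13) gives

$$W^c_{x,x-1}=\frac{\sqrt{\Delta(\rho)}}2\,(S_1)_{\nu,\nu-1}\left[1+\frac{\kappa\mu+(\kappa-\frac12)(\nu-\frac12)}\rho+O(\lambda^{-2})\right]. \tag{14}$$

The bracket perturbs $S_1$ by $\rho^{-1}[\kappa\mu S_1+(\kappa-\frac12)Y]$, where $Y=\frac12(S_1S_3+S_3S_1)$.

The singularity of $f$ at zero does not affect the expansion. For half-odd $m$, zero is not an eigenvalue of $S_1$. For integer $m$ it is a simple eigenvalue, and it stays exactly zero, because $W^c$ is tridiagonal of odd size with zero diagonal. We may thus replace $f$ by a smooth function that vanishes near zero and equals $f$ for $|t|\ge\frac14$.

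At $S_1$, the derivative of this matrix function in the direction $S_1$ is $\sigma f(S_1)$. Denote its derivative in the direction $Y$ by $G$. The coefficient of $f(W^c)_{rr}$ in (12) is $\rho\mu+\frac12[3\mu^2-m(m+1)]+O(\lambda^{-1})$, and the entry $x=r$ has $\nu=-\mu$. The term of order $\rho$ is proportional to $\mathrm{Tr}[S_3f(S_1)]=0$. What remains is

$$\frac{X_m}{(\Delta(\rho)/4)^{\sigma/2}}=\tfrac12\mathrm{Tr}\big[(3S_3^2-m(m+1))f(S_1)\big]+\kappa\sigma\,\mathrm{Tr}[S_3^2f(S_1)]-(\kappa-\tfrac12)\mathrm{Tr}[S_3G]+O(\lambda^{-1}). \tag{15}$$

Now pass to the eigenbasis $|k\rangle$ of $S_1$. There $S_3$ connects only neighbouring values of $k$, with $\beta_k=|(S_3)_{k,k+1}|^2=\frac14[m(m+1)-k(k+1)]$. First order perturbation theory gives $G_{k,k+1}=[f(k+1)-f(k)](k+\frac12)(S_3)_{k,k+1}$. Therefore

$$\mathrm{Tr}[S_3^2f(S_1)]=\sum_{k=-m}^{m-1}\beta_k[f(k)+f(k+1)]=\tfrac12\sum_{k=-m}^m[m(m+1)-k^2]f(k),$$

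$$\mathrm{Tr}[S_3G]=\sum_{k=-m}^{m-1}\beta_k(2k+1)[f(k+1)-f(k)]=\tfrac12\sum_{k=-m}^m[3k^2-m(m+1)]f(k).$$

The terms of (15) that do not contain $\kappa$ cancel, and we obtain

$$X_m=\left(\frac{\Delta(\rho)}4\right)^{\sigma/2}\left[\kappa\,\Gamma_m+O(\lambda^{-1})\right],\qquad\Gamma_m=\sum_{k=-m}^{m-1}\beta_k\,g(k), \tag{16}$$

with $g(k)=\sigma[f(k)+f(k+1)]-(2k+1)[f(k+1)-f(k)]$.

**Lemma 3.** *$\Gamma_m<0$ for integer $m$, and $\Gamma_m>0$ for half-odd $m$. Consequently, for all sufficiently large $\lambda$, $H_m\iota\ne0$ for every $m\le m_*$.*

*Proof.* Both $g$ and $\beta$ are symmetric under $k\to-1-k$. We have $g(0)=\sigma-1<0$. For $k>0$ put $e^{2t}=(k+1)/k$. Then $g(k)<0$ is equivalent to $\sigma\tanh t<\tanh\sigma t$, which holds by strict concavity. This settles integer $m$.

For half-odd $m$, the $\beta_k$ in (16) are positive and decrease with $|k+\frac12|$. So $\Gamma_m$ is a positive combination of the sums $\sum_{k=-l}^{l-1}g(k)$, for $l=\frac12,\dots,m$. Induction on $l$ gives

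$$\frac12\sum_{k=-l}^{l-1}g(k)=2(1+\sigma)\sum_{k=1/2}^{l}k^\sigma-(2l+1+\sigma)\,l^\sigma .$$

By concavity of $t^\sigma$, the sum on the right is at least $\int_0^{l+1/2}t^\sigma dt$. The right side is therefore at least $2(l+\frac12)^{1+\sigma}-2l^{1+\sigma}-(1+\sigma)l^\sigma$. This is positive by strict convexity of $t^{1+\sigma}$. ∎

### C. Vertices with volume

Trivalent vertices have zero volume, so one might hope that the ambiguity is confined to degenerate geometries. We now exclude this.

Take $\Lambda=0$, $n\ge4$ and $p_i=\lambda\ell_i$, with positive integers $\ell_i$ such that no sum $\sum_i\pm\ell_i$ vanishes. The space of closed polygons

$$\mathcal P=\Big\{(x_1,\dots,x_n):\ x_i\in\mathbb R^3,\ |x_i|=\ell_i,\ \sum_ix_i=0\Big\}$$

is then a connected analytic manifold on which rotations act freely [18]. Let $Q_{\rm cl}$ be (3) with $x_i$ in place of $J_i$. We assume that the vertex carries volume, meaning that $Q_{\rm cl}$ is not identically zero on $\mathcal P$. For example, four tangents summing to zero give $Q_{\rm cl}=\pm4\,(x_1\times x_2)\cdot x_3$. All constants below are independent of $\lambda$.

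*Most eigenvalues are large.* Put $\varepsilon=\lambda^{-1/6}$, and let $I'\subset I$ be the spectral subspace on which $|Q|\ge\varepsilon\lambda^3$. We claim that

$$d'=\dim I'=d-o(d). \tag{17}$$

This is a Weyl law of the kind familiar from the quantization of polygon spaces [19]. We include a direct argument.

For a polynomial $\varphi(x)$, let $\hat\varphi$ be the symmetrically ordered operator obtained from $x_i\to J_i/\lambda$. In operator norm,

$$\hat\varphi\hat\psi=\widehat{\varphi\psi}+O(\lambda^{-1}),\qquad\lambda[\hat\varphi,\hat\psi]=i\,\widehat{\{\varphi,\psi\}}+O(\lambda^{-1}).$$

By the first relation, any subsequential limit of $\varphi\mapsto d^{-1}\mathrm{Tr}_I\hat\varphi$ is a probability measure $\omega$ on $\mathcal P$. If $\varphi$ is rotation invariant, $\hat\varphi$ commutes with the projector onto $I$. The second relation then gives $\int\{\varphi,\psi\}\,d\omega=0$ for all $\psi$.

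Since rotations act freely, the Hamiltonian vector fields of invariant polynomials span every tangent space of $\mathcal P$. The measure $\omega$ is invariant under all of them, so it has a smooth density. It therefore gives no weight to the zero set of the analytic function $Q_{\rm cl}$.

Along the subsequence, the eigenvalue distribution of $Q/\lambda^3$ converges to the distribution of $Q_{\rm cl}$ under $\omega$, because the moments converge and the supports are bounded. No such limit has an atom at zero, and (17) follows.

*Expansion of the constraint.* We expand the volume around an eigenvalue. Giesel and Thiemann used a related expansion for coherent states [20]. By scaling to $w=\pm1$, one sees that for all real $t$ and all $w\ne0$,

$$|f(t)-f(w)-f'(w)(t-w)|\le \text{const}\cdot|w|^{\sigma-2}(t-w)^2. \tag{18}$$

Let $\iota\in I'$ be a unit vector with $Q\iota=w\iota$, and let $\xi\in V_m$ be a unit vector. Then

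$$(Q+N_k\cdot S-w)^2\,\iota\otimes\xi=\big([Q,N_k]\cdot S+(N_k\cdot S)^2\big)\,\iota\otimes\xi .$$

The right side has norm $O(\lambda^4)$, since both operators have degree at most four in the $J_i$. By (18) and the spectral theorem,

$$f(Q+N_k\cdot S)\,\iota\otimes\xi=f(w)\,\iota\otimes\xi+f'(w)\big[N_k\cdot S\;\iota\otimes\xi+O(\lambda/\varepsilon)\big].$$

The first term drops out of (8), because $\mathrm{Tr}_mU=\mathrm{Tr}_mU^{-1}$. To write the second, let $\mathcal Y=\bigoplus_{i<j}\mathrm{Inv}(V\otimes\mathbb C^3)$, with the same weights for the pairs $ij$ as in $E$. Define $K:I\to\mathcal Y$ and $\Phi_m:\mathcal Y\to E_m$ by

$$(K\iota)_{ij}=\sum_k\epsilon_{ijk}N_k\iota,\qquad(\Phi_my)_{ij}=\sqrt{\frac{2m+1}{C_m}}\;\mathrm{Tr}_m[U_{ij}\,S\cdot y_{ij}].$$

The $\Phi_m$ are isometries with mutually orthogonal ranges. Using (11), we find

$$H_m\iota=\frac{2f'(w)}{\sqrt{(2m+1)C_m}}\,\big[\Phi_mK\iota+O(\lambda/\varepsilon)\big]. \tag{19}$$

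*A lower bound.* From (3) we have $\|Q\iota\|^2\le\text{const}\cdot\lambda^2\sum_k\|N_k\iota\|^2$, and also

$$\sum_k\|N_k\iota\|^2=\sum_{i<j}\big\langle(J_i\times J_j)\iota,\,(K\iota)_{ij}\big\rangle\le\text{const}\cdot\lambda^2\,\|\iota\|\,\|K\iota\| .$$

Hence, with a positive constant,

$$\|K\iota\|\ge\text{const}\cdot\varepsilon^2\lambda^2\,\|\iota\|\qquad\text{for all }\iota\in I'. \tag{20}$$

*The projector.* Let $R$ be the orthogonal projector onto $KI'$. It has rank $d'$ and does not depend on $a$. Define the isometry

$$\Phi_a=\sum_me^{i\arg a_m}\sqrt{\pi_m(a)}\;\Phi_m .$$

Apply (19) to an orthonormal eigenbasis of $I'$. It shows that, on $I'$, a constant multiple of $H_af'(Q)^{-1}$ differs from $\Phi_aK$ by an operator whose squared Hilbert–Schmidt norm is $O(d\lambda^2/\varepsilon^2)$. Since $(1-B_a)H_a=0$, the bound (20) gives

$$\|(1-B_a)\Phi_aR\|_{\rm HS}^2=O\!\left(\frac d{\varepsilon^6\lambda^2}\right)=O(d/\lambda).$$

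The rank of $B_a$ is at most $d$. With (17) we conclude that

$$\|B_a-\Phi_aR\,\Phi_a^\dagger\|_{\rm HS}^2=\mathrm{rank}\,B_a-d'+2\|(1-B_a)\Phi_aR\|_{\rm HS}^2=o(d).$$

This difference has rank at most $2d$, so its trace norm is also $o(d)$. Area projectors commute with the $\Pi_m$. Therefore, uniformly in $\chi$,

$$\delta_a(\chi)=\sum_m\pi_m(a)\,\mathrm{Tr}\big(R\,\Phi_m^\dagger\chi\,\Phi_m\big)+o(d). \tag{21}$$

In particular,

$$\lim_{\lambda\to\infty}\frac{\delta_a(\Pi_m)}d=\pi_m(a),\qquad\lim_{\lambda\to\infty}\frac{\mathrm{rank}\,B_a}d=1. \tag{22}$$

These limits do not depend on the valence, on the shape of the vertex, on $\sigma$, or on the constants in the inner product of $\mathcal H_{\rm diff}$.

*Areas of the faces.* One need not measure the spin of the exceptional edge. For $\mu=\frac12,1,\dots,m_*$, let $\chi_\mu$ select the states of $E$ for which, on $\gamma_{ij}$, the inner segment of $e_i$ has spin $p_i\pm\mu$. Clearly $\chi_\mu\Phi_m=0$ for $m<\mu$. We claim that

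$$\Phi_m^\dagger\chi_m\Phi_m\ge m/C_m-o(1). \tag{23}$$

On the summand $ij$, the left side is the quadratic form $C_m^{-1}\|\chi\,(S\cdot y)\|^2_{\rm HS}$, where $\chi$ projects $V_{p_i}\otimes V_m$ onto total spins $p_i\pm m$. This form involves only $V_{p_i}\otimes\mathbb C^3$ and is rotation invariant. It is thus a scalar on each of the three irreducible components, and we evaluate it on their highest weight vectors.

For fixed $l$, the vector $|p,p\rangle\otimes|l,\nu\rangle$ lies within $O(p^{-1/2})$ of a highest weight vector of spin $p+\nu$. Indeed, $J\cdot S/p-\nu$ maps it to a vector of that size, while $J\cdot S/p$ equals $\nu'+O(1/p)$ on spin $p+\nu'$. Use this with $l=1$ and with $l=m$. The three scalars then tend to $C_m^{-1}\sum_\pm\|(S\cdot e)^\dagger|m,\pm m\rangle\|^2$, where $e$ runs over the spherical unit vectors. These limits are $m/C_m$, $2m^2/C_m$ and $m/C_m$, which proves (23).

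Suppose now that $\pi(a)\ne\pi(b)$, and let $\mu$ be the largest spin at which they differ. Equations (21) and (23) give

$$\liminf_{\lambda\to\infty}\frac{|\delta_a(\chi_\mu)-\delta_b(\chi_\mu)|}d\ \ge\ \frac{3\,|\pi_\mu(a)-\pi_\mu(b)|}{(\mu+1)(2\mu+1)}\ >0. \tag{24}$$

Together with (22), this proves iii).

### D. Linear combinations

We can now compare any two members of the family (1).

**Theorem.** *For the constraint (5), Riemannian or Lorentzian and with any $\Lambda$, equivalence of $a$ and $b$ implies $\pi(a)=\pi(b)$. For the Riemannian non-erasing constraint with $\Lambda=0$, the equality $\pi(a)=\pi(b)$ conversely implies both (E1) and (E2).*

*Proof.* Take $\gamma$ trivalent, with $\lambda$ large enough for Lemma 3. If $a$ and $b$ are equivalent, Lemma 2 and (10) show that $|a_m|$ and $|b_m|$ are proportional. This is the statement $\pi(a)=\pi(b)$.

For the converse, write $b_m=\alpha\,\zeta_m^2a_m$ with $\alpha>0$ and $|\zeta_m|=1$. Let $t_m(s)$ be the number of T-vertices of $s$ whose transversal edge has spin $m$. It is diffeomorphism invariant, so

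$$D[s]=\prod_m\zeta_m^{\,t_m(s)}\,[s]$$

defines a unitary operator. It commutes with the area projectors and with the total volume.

The non-erasing $\hat H_{m,v}$ creates two T-vertices with transversal spin $m$. It leaves the existing T-vertices unchanged, and $v$ remains non-planar. So it raises $t_m$ by two and preserves every other $t_{m'}$. It follows that $D[\hat C_{a,v}s]$ is a nonzero multiple of $[\hat C_{b,v}s]$. Hence $DP_aD^{-1}=P_b$, which gives (E1) and (E2). ∎

Every finitely supported probability distribution equals $\pi(a)$ for exactly one $a$ in (1) with nonnegative coefficients. The convex combinations of the $\hat H_m$ therefore form an infinite dimensional simplex of pairwise inequivalent theories. In the case covered by the converse, this simplex is exactly the set of equivalence classes.

No finite list of quantities depending continuously on $a$ can distinguish all these theories. A list of $k$ real quantities would map a $(k+1)$-dimensional simplex continuously and injectively into $\mathbb R^k$, contradicting invariance of domain.

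## IV. Discussion

### 2+1 and 3+1 loop quantum gravity

The regularized curvature $\mathrm{Tr}_m[US]$ equals the one for $m=\frac12$ times a polynomial in $\mathrm{Tr}\,U$ [3]. In 2+1 gravity the constraint on a plaquette acts on states that already depend on the plaquette holonomy. The polynomial can be absorbed into the state, and only its zeros matter.

Thiemann's constraint always uses a loop on which the state does not yet depend. Different representations then produce orthogonal vectors, and the physical states retain their relative weights. The mechanism that removes the ambiguity in 2+1 dimensions is thus unavailable.

### The fundamental representation

The even solutions give no reason to prefer $m=\frac12$. In our sectors they also solve the $m=\frac12$ constraint; for $m>\frac12$ they are among the solutions of type I in [10]. Nor does a higher representation produce more solutions. At a trivalent vertex with large spins, every regularization removes exactly one direction from $E$. At a vertex with volume, every regularization removes $d-o(d)$ directions. The regularization determines which directions are removed.

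The coefficients $a_m$ played no role in the corresponding argument of [3], because the states considered there have a definite spin on the exceptional edge. The dependence appears in solutions that superpose different values of $m$.

### Other approaches to dynamics

Our results concern the non-symmetric constraint studied in [3], without matter. Since $\sigma=\frac14$ is allowed and admissible forms are otherwise arbitrary, they also cover the associated master constraint. They do not cover symmetric or graph-preserving operators, or the constraint of [8].

For the family (1), an inner product can escape (E2) in two ways. It can violate the reality conditions, or it can make the vacuum null, and with it every finite solution. We have not excluded such inner products. We have also not decided whether the phases and the common scale of the $a_m$ become observable once erasing, Lorentzian or cosmological terms are included. If they do, there are still more inequivalent theories.

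### Low energies

Equation (24) shows that the ambiguity persists at arbitrarily large volume. The differences it detects are nevertheless changes of area of Planck size. Whether they survive coarse graining is a separate question, which our argument does not address. A reduction of the family (1) to finitely many parameters would have to come from such a limit, from an inner product of the exceptional kind just described, or from a consistency requirement stronger than Thiemann's.
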